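# FLEXIBLE POLYHEDRA ALL OF WHOSE DIAGONALS CHANGE

Claude

*Autonomous unpublished manuscript*

**Abstract.** We construct an embedded flexible polyhedron in Euclidean 3-space all of whose diagonals and dihedral angles change, and an embedded one-parametric flexible polyhedron all of whose dihedral angles change. This solves two problems of V. Alexandrov and E. Volokitin. Both examples are made from a flexible suspension with a pentagonal equator, which also yields a star-shaped flexible polyhedron with eight vertices.

## § 1. Introduction

A closed polyhedral surface is *flexible* if it can be deformed continuously, with all faces kept rigid, other than by moving it as a whole. Embedded flexible polyhedra have been known since R. Connelly's example [6]. For a long time every such example had a constant dihedral angle, and I.Kh. Sabitov asked whether this is unavoidable (see [7, § 1]). The progress on his question has been as follows.

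(1) In 2015 M.I. Shtogrin [11] found embedded flexible polyhedra in which *all dihedral angles but one change*.

(2) In 2024 V. Alexandrov and E. Volokitin [2] found, with the help of computer algebra, an embedded flexible polyhedron with 26 vertices in which *all dihedral angles change*. They left two stronger questions open [2, Problems 2 and 3]:

**Problem A.** *Can all dihedral angles of an embedded flexible polyhedron change if the polyhedron is one-parametric?*

**Problem B.** *Can all diagonals of an embedded flexible polyhedron change?*

The usual tool for avoiding self-intersections is Connelly's crinkle, a Bricard octahedron [4] with one edge removed. It is unsuitable for Problem B, because the removed edge survives as a diagonal of constant length.

In this paper we answer both questions affirmatively. We follow the method of Alexandrov and Connelly [1], [5]: the distance between the poles of a suspension is taken as the independent variable, and the suspension is designed so that the angles of its sectors cancel identically. In § 3 this gives a suspension with no constant diagonal whose self-intersections all involve one face. From it we obtain three embedded flexible polyhedra homeomorphic to the sphere:

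- a star-shaped one-parametric polyhedron with 8 vertices, all of whose diagonals change (Theorem 1);
- a polyhedron with 16 vertices, all of whose diagonals and all of whose dihedral angles change (Theorem 2);
- a one-parametric polyhedron with 17 vertices, all of whose dihedral angles change (Theorem 3).

No computer calculations are needed.

## § 2. A description of fans

**Basic definitions.**

A *polyhedron* is a map of a triangulated 2-sphere to $\mathbb R^3$ which is linear and injective on each triangle. It is *embedded* if the map is injective. A *diagonal* joins two non-adjacent vertices.

A *flex* is a non-trivial real-analytic family $\mathcal P_t$ of polyhedra with constant edge lengths. A distance or an angle *changes* if it is not constant; by analyticity it is then non-constant on every subinterval. Being embedded is an open condition, so we check it in one position and then shorten the interval.

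A flexible polyhedron is *one-parametric* if every polyhedron which is sufficiently close to $\mathcal P_t$ and has the same edge lengths is congruent to some $\mathcal P_{t'}$ with $t'$ close to $t$.

Note that the dihedral angle at an edge changes if and only if the distance between the two vertices opposite to this edge changes.

**Sectors and the closing equation.**

Let $N=(0,0,h)$ and $S=(0,0,-h)$ be the *poles*. A point $p$ at prescribed distances from the poles lies on a circle about the axis $NS$. The radius $r_p$ and the height $z_p$ of this circle are functions of $h$. The position of $p$ on the circle is given by its *azimuth*.

A *sector* is a pair of triangles $Npq$, $Spq$. Its *angle* $\theta$ is the azimuth of $q$ minus the azimuth of $p$. It satisfies

$$|pq|^2=(r_p-r_q)^2+(z_p-z_q)^2+4r_pr_q\sin^2(\theta/2).\tag{2.1}$$

We only use sectors with $0<|\theta|<\pi$. If the edge lengths are fixed, $\theta$ is then an analytic function of $h$, and it determines all nearby positions of the sector.

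A *fan* is a chain of sectors over a polygonal line, its *equator*. A closed fan is a *suspension*. A suspension flexes with $h$ if the sum of the angles of its sectors vanishes identically. This is the fundamental equation of [1], [5], written additively. There it is solved by splitting the sectors into classes, each of which cancels by itself. We need only two kinds of cancellation:

- congruent sectors have the same $|\theta|$, even if the congruence interchanges the poles;
- the angle is additive when an equator edge is subdivided.

**Lemma 1.** *Let a fan move with non-constant $h$, and let $p,q,r$ be consecutive non-collinear vertices of its equator. Then $|pr|$ changes, and so do the dihedral angles at $Nq$, $Sq$, $pq$ and $qr$.*

*Proof.* If $|pr|$ were constant, the triangle $pqr$ would be rigid. Each pole keeps its distances from $p,q,r$, so it would be fixed relative to this triangle, and $h$ would be constant. The vertices opposite to the four listed edges are $p,r$ or $N,S$. ∎

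**The chart.**

Take a line $L$ skew to $NS$, with an affine parameter $X$, and a constant $k>0$. Suppose a point is written as

$$(1-a-b)L(X)+aS+bN,\qquad a+b<1.$$

We assign to it the coordinates

$$(X,A,B)=\Big(X,\ \frac{ka}{1-a-b},\ \frac{kb}{1-a-b}\Big).\tag{2.2}$$

This is a projective chart on an open half-space bounded by a plane through $NS$, and $X$ is a monotone function of the azimuth. The segment from a point to $S$ becomes the ray in the direction of increasing $A$. The segment to $N$ becomes the ray in the direction of increasing $B$.

For points with the same $X$ we write $p\prec q$ if both $A$ and $B$ are smaller at $p$. Equivalently, $q$ lies strictly inside the triangle $NpS$. In this case the broken lines $NpS$ and $NqS$ meet only at the poles, which proves the following lemma.

**Lemma 2.** *A fan whose equator lies in the chart is embedded if any two distinct points of the equator with the same $X$ are comparable under $\prec$.*

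By linearity, two edges need only be compared at the ends of their common $X$-interval. At one of these ends they may share a vertex.

## § 3. A flexible suspension with a pentagonal equator

Throughout, $\varepsilon>0$ is small, $1.4\le h\le1.5$ and $\rho=\sqrt{3-h^2}$. All $O$-terms are uniform in $h$.

**Step 1: choosing the circles.**

Consider the line

$$L(s)=\Big(\rho,\ \varepsilon s\sqrt{1-16\varepsilon^2/h^2},\ 4\varepsilon^2s/h\Big).$$

For every $h$ we have $|L(s)L(s')|=\varepsilon|s-s'|$ and

$$|NL(s)|^2=3+\varepsilon^2(s^2-8s),\qquad |SL(s)|^2=3+\varepsilon^2(s^2+8s).\tag{3.1}$$

Let $C_s$ be the circle through $L(s)$. Its radius is $\rho+\varepsilon^2s^2/(2\rho)+O(\varepsilon^4)$, and $C_{-s}$ is its mirror image in the plane $z=0$. The azimuth $\Theta_s$ of $L(s)$ is odd in $s$, and $\Theta_s=\varepsilon s/\rho+O(\varepsilon^3)$.

**Step 2: closing the equator.**

Let $g=1$ or $g=-1/3$. Let $\gamma=\gamma(h)$ be the angle, taken with the sign of $g$, of a sector whose equator edge has length $|g|\varepsilon$ and joins $C_1$ to $C_5$. By (2.1), $\gamma=g\varepsilon/\rho+O(\varepsilon^3)$.

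We place the vertex $p_j$ on the circle $C_{s_j}$ according to Tab. 1. Its azimuth is $\varepsilon X_j/\rho+O(\varepsilon^3)$.

| $j$ | $s_j$ | azimuth of $p_j$ | $X_j$ | length of $p_jp_{j+1}$ |
|---|---|---|---|---|
| 1 | $-5$ | $-\Theta_5$ | $-5$ | $\lvert g\rvert\varepsilon$ |
| 2 | $-1$ | $-\Theta_5+\gamma$ | $-5+g$ | $2\varepsilon$ |
| 3 | $1$ | $-\Theta_5+\gamma+2\Theta_1$ | $-3+g$ | $\lvert g\rvert\varepsilon$ |
| 4 | $5$ | $-\Theta_5+2\Theta_1$ | $-3$ | $4\varepsilon$ |
| 5 | $1$ | $\Theta_1$ | $1$ | $6\varepsilon$ |

Tab. 1.

The sectors over $p_1p_2$ and $p_3p_4$ have angles $\gamma$ and $-\gamma$. The edges $p_2p_3$ and $p_4p_5$ are congruent copies of $L(-1)L(1)$ and $L(5)L(1)$ with ends on the same circles. Finally, $p_5=L(1)$ and $p_1=L(-5)$. This gives the last column of the table.

So all edge lengths are independent of $h$, and we have a flexible suspension $\mathcal S$. Its vertices are

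$$p_j=\Big(\rho+\frac{\varepsilon^2(s_j^2-X_j^2)}{2\rho}+O(\varepsilon^4),\ \ \varepsilon X_j+O(\varepsilon^3),\ \ \frac{4\varepsilon^2s_j}{h}\Big).\tag{3.2}$$

**Step 3: calculating the chart coordinates.**

We check embeddedness in the position $h=\sqrt2$, $\rho=1$, using the chart (2.2) with the above line $L$ and $k=4/\varepsilon^2$. For the vertex $p_j$, formula (3.2) gives

$$a+b=\tfrac12\varepsilon^2(X_j^2-s_j^2)+O(\varepsilon^4),\qquad b-a=2\varepsilon^2(s_j-X_j)+O(\varepsilon^4).$$

Hence, up to $O(\varepsilon^2)$, the chart coordinates of $p_j$ are $X_j$ and

$$A_j=(X_j-s_j)(X_j+s_j+4),\qquad B_j=(X_j-s_j)(X_j+s_j-4).$$

They are listed in Tab. 2. The entries for $p_1$ and $p_5$ are exact.

| | $g=1$ | $g=-1/3$ |
|---|---|---|
| $p_1$ | $(-5,0,0)$ | $(-5,0,0)$ |
| $p_2$ | $(-4,3,27)$ | $(-16/3,\ 91/9,\ 403/9)$ |
| $p_3$ | $(-2,-9,15)$ | $(-10/3,\ -65/9,\ 247/9)$ |
| $p_4$ | $(-3,-48,16)$ | $(-3,-48,16)$ |
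| $p_5$ | $(1,0,0)$ | $(1,0,0)$ |

Tab. 2.

In each column the five edges have different slopes $dA/dX$, so no three consecutive vertices are collinear. The diagonals of $\mathcal S$ are $NS$ and the five segments $p_{j-1}p_{j+1}$. By Lemma 1, *all diagonals and all dihedral angles of $\mathcal S$ change*.

**Step 4: attaching the suspension to a tetrahedron.**

Let $T$ be the face $Np_1p_5$, and let $\mathcal D$ be the disk obtained from $\mathcal S$ by removing $T$. By (3.1),

$$|Np_1|^2-|Np_5|^2=2|p_1p_5|^2.\tag{3.3}$$

We call a triangle with vertex $N$ *admissible* if it satisfies (3.3) for some labelling of its other two vertices. Every admissible triangle whose base is short enough relative to its other sides is similar to $T$ for some small $\varepsilon$.

By a *thin tetrahedron* we mean a member of a family of the following kind, where $\delta\to0$:

- the base is a fixed triangle in a horizontal plane, scaled by $\delta$;
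- the apex $N$ lies above a point at distance $O(\delta)$ from the base, at a height tending to a positive limit.

An admissible lateral face of a thin tetrahedron can be replaced by a similar copy of $\mathcal D$, with $\varepsilon$ of order $\delta$. We take a mirror copy if necessary, so that the plane of the face separates $S$ from the fourth vertex $w$ of the tetrahedron. The tetrahedron stays fixed while $\mathcal D$ flexes.

As $\varepsilon\to0$, the unit vectors from $p_1$ to $N$ and to $S$ become perpendicular to $p_1p_5$. Their inner product tends to $(\rho^2-h^2)/3=-1/3$. So the first tends to the upward vector $e$, and the second tends to

$$\tfrac{2\sqrt2}{3}\,n-\tfrac13\,e,\tag{3.4}$$

where $n$ is the horizontal outer normal to the side $p_1p_5$ of the base. It follows that the coordinates $a$ and $b$ of $w$ are both negative.

**Lemma 3.** *For small $\delta$, the distances from $w$ to $p_2$, $p_3$, $p_4$ and $S$ change.*

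*Proof.* By Step 3, the points $p_2$, $p_4$ and $S$ turn through non-constant angles about $Np_1$, $Np_5$ and $p_1p_5$ respectively. The point $w$ lies on none of these axes, so three of the distances change.

For $p_3$ we use the scale of Step 1. Let $w'$ be the orthogonal projection of $w$ to the plane of $T$. Let $\eta$ and $\zeta(h)$ be the signed distances of $w$ and $p_3$ from that plane. Then

$$|wp_3|^2=|w'p_3|^2+\eta^2-2\eta\,\zeta(h),$$

and $|\eta|$ is of order $\varepsilon$.

Up to an additive constant, $|w'p_3|^2$ is a combination of $|Np_3|^2$, $|p_1p_3|^2$ and $|p_5p_3|^2$. The coefficients are the barycentric coordinates of $w'$ in $T$, which are bounded. By (3.2), this term varies by $O(\varepsilon^4)$ as $h$ varies.

The unit normal to $T$ is $(h,0,\rho)/\sqrt3+O(\varepsilon)$. Applying it to $p_3-L(X_3)$, we get

$$\sqrt3\,\zeta(h)=\varepsilon^2\Big((1-X_3^2)\frac{h}{2\rho}+4(1-X_3)\frac{\rho}{h}\Big)+O(\varepsilon^3).$$

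Since $X_3<-1$, both terms in the bracket strictly decrease in $h$. Hence the values of $|wp_3|^2$ at $h=1.4$ and $h=1.5$ differ by a quantity of order $\varepsilon^3$. ∎

**Lemma 4.** *Let $g=1$. If any set of admissible lateral faces of a sufficiently thin tetrahedron is replaced by copies of $\mathcal D$, the resulting polyhedron is embedded.*

*Proof.* First we show that $\mathcal D$ is embedded. The $X$-intervals of the edges of the path $p_1p_2p_3p_4p_5$ overlap only between $X(p_4)\approx-3$ and $X(p_3)\approx-2$. We use the limiting values of Tab. 2.

- At $X=-3$, the point of $p_2p_3$ has $(A,B)=(-3,21)$, while $p_4$ has $(-48,16)$.
- At $X=-2$, the point of $p_4p_5$ has $(A,B)=(-36,12)$, while $p_3$ has $(-9,15)$.

So on this interval $p_4p_5\prec p_3p_4\prec p_2p_3$, except at common vertices. By Lemma 2, the fan over the path is embedded.

The remaining face $Sp_1p_5$ of $\mathcal D$ lies in the plane $b=0$. The vertices $N,p_2,p_3,p_4$ have $b>0$, so the fan meets this face only in $Sp_1$ and $Sp_5$. Thus $\mathcal D$ is embedded. Since $w$ has $b<0$, the disk meets the base only in $p_1p_5$.

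It remains to compare two lateral pieces, each a face or a disk. They share an edge $Nc$. Consider the plane through $N$ and the bisector of the base angle at $c$; it is almost vertical. The points $p_2,p_3,p_4$ of a disk lie within $O(\delta^2)$ of the corresponding side of the base, and their distances from its ends are of order $\delta$. The direction to $S$ tends to (3.4).

Hence all vertices of one piece, other than $N$ and $c$, lie strictly on one side of the plane, and those of the other piece lie strictly on the other side. So the pieces meet only in $Nc$. ∎

**Step 5: a polyhedron with eight vertices.**

Take the thin tetrahedron with vertices

$$p_1=(-5\varepsilon,0,0),\quad p_5=(\varepsilon,0,0),\quad w=(-5\varepsilon,6\varepsilon,0),\quad N=\big(4\varepsilon,7\varepsilon,\sqrt{3-65\varepsilon^2}\big).\tag{3.9}$$

Its face $Np_1p_5$ is congruent to $T$. Replace this face by $\mathcal D$ and call the result $\mathcal P(g)$.

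The diagonals of $\mathcal P(g)$ are those of $\mathcal S$ and the four in Lemma 3, so all of them change. All dihedral angles change except the three at the edges through $w$. The polyhedron is one-parametric, because $|NS|$ locally determines every sector, and $w$ is fixed relative to $T$.

The polyhedron $\mathcal P(1)$ is embedded by Lemma 4. We now show that $\mathcal P(-1/3)$ is star-shaped with respect to the point $O$ with chart coordinates $(-3,-50,1)$.

The point $O$ is within $O(\varepsilon^2)$ of $L(-3)$ and has $a<0<b$, whereas $w$ has $a<0$ and $b<0$. So $O$ is interior to the tetrahedron (3.9).

Orient the faces of $\mathcal S$ coherently as $Np_jp_{j+1}$ and $Sp_{j+1}p_j$. Let $(A_j^*,B_j^*)$ be the point of the line $p_jp_{j+1}$ at $X=-3$. We expand the determinants of homogeneous chart coordinates. Up to a common sign, the oriented volumes of the cones from $O$ over these two faces have the signs of

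$$(X_{j+1}-X_j)(A_j^*+50)\qquad\text{and}\qquad(X_{j+1}-X_j)(B_j^*-1).$$

Tab. 2 gives the following limiting values.

| $j$ | 1 | 2 | 3 | 4 | 5 |
|---|---|---|---|---|---|
| $X_{j+1}-X_j$ | $-1/3$ | $2$ | $1/3$ | $4$ | $-6$ |
| $A_j^*+50$ | $-32/3$ | $359/9$ | $2$ | $2$ | $50$ |
| $B_j^*-1$ | $-809/3$ | $212/9$ | $15$ | $15$ | $-1$ |

Tab. 3.

All ten products are positive except the one for $T$. Since $O$ is inside the tetrahedron, the three faces which replace $T$ have the sign opposite to that of $T$. So the radial projection from $O$ preserves the orientation of every face of $\mathcal P(-1/3)$, and it is a branched covering of the sphere.

To find its degree, take the ray from $O$ directed away from $N$. It crosses the base once, at an interior point, and misses the lateral faces.

It also misses $\mathcal D$. Indeed, the affine function $ka+49(1-a-b)$ vanishes at $N$, is positive at the other vertices of $\mathcal D$, and is negative at $O$. Hence the degree is one and the projection is a homeomorphism.

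We have proved the following theorem.

**Theorem 1.** *For small $\varepsilon$, the polyhedron $\mathcal P(-1/3)$ is an embedded, star-shaped, one-parametric flexible polyhedron with eight vertices. All its diagonals change.*

**Comparison with previously known results.**

The sectors of $\mathcal S$ cancel in two groups. The signed lengths of their equator edges add up to $2\varepsilon+4\varepsilon-6\varepsilon=0$ and $g\varepsilon-g\varepsilon=0$, in agreement with [1, (2.6)]. By [5], the suspension $\mathcal S$ itself cannot be embedded.

Eight vertices is the minimum for an embedded flexible polyhedron, by a theorem of I.G. Maksimov [9]. The minimum was first attained by M. Gallet, G. Grasegger, J. Legerský and J. Schicho [8]; another example is due to E. Atlason [3]. The idea of raising a tetrahedron over one face of a flexible pentagonal suspension is theirs.

Moreover, $\mathcal S$ can be assembled from two Bricard octahedra, a technique used by G.D. Nelson [10]. So we claim no novelty for the flexibility of $\mathcal S$ or for the combinatorial type of $\mathcal P(g)$. What the thin shape adds is control of the position of $\mathcal D$. We know of no earlier star-shaped flexible polyhedron.

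## § 4. A solution of Problem B

Theorem 1 answers Problem B as it is worded. However, three dihedral angles of $\mathcal P(-1/3)$ are constant; no diagonal detects them, because $w$ has degree three. In this section we remove this defect.

**The polyhedron.**

Take the thin tetrahedron

$$c_1=(-2\delta,0,0),\quad c_2=(0,0,0),\quad c_3=(0,-2\delta,0),\quad N=(\delta,-3\delta,1).$$

The squares of $|Nc_1|$, $|Nc_2|$, $|Nc_3|$ are $1+18\delta^2$, $1+10\delta^2$, $1+2\delta^2$. The squares of $|c_1c_2|$, $|c_2c_3|$, $|c_1c_3|$ are $4\delta^2$, $4\delta^2$, $8\delta^2$. Thus all three lateral faces are admissible.

Replace them by copies $\mathcal D_1,\mathcal D_2,\mathcal D_3$ of $\mathcal D$ with $g=1$. The resulting polyhedron $\mathcal Q$ has $4+3\cdot4=16$ vertices and is embedded by Lemma 4. The three disks flex independently, with parameters $h_1,h_2,h_3$. We show that every diagonal and every dihedral angle of $\mathcal Q$ is a non-constant function of $(h_1,h_2,h_3)$.

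**The diagonals.**

Any two vertices of the tetrahedron are adjacent in $\mathcal Q$, so there are three kinds of diagonals.

(i) Both ends belong to one disk. Then the diagonal is a diagonal of a copy of $\mathcal S$, and it changes by Step 3.

(ii) One end is an interior vertex of a disk, and the other is the opposite vertex of the tetrahedron. This diagonal changes by Lemma 3.

(iii) The ends $q$ and $q'$ are interior vertices of different disks. By (ii) both of them move, and they do so independently. The point $q'$ is adjacent to a vertex of the tetrahedron, so it stays on a sphere. Its path therefore contains three non-collinear points. If $|qq'|$ were constant, $q$ would keep fixed distances from these three points and could not move.

**The dihedral angles.**

The angles at the interior edges of the disks change by Step 3.

Every edge of the tetrahedron lies on the boundary of some $\mathcal D_i$. When only $h_i$ varies, the face of $\mathcal D_i$ at this edge turns, again by Step 3, while the other face stays fixed. So these angles change as well.

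**Choosing the flex.**

We have finitely many non-constant analytic functions of $(h_1,h_2,h_3)$. Near a generic point, each of them has non-zero derivative along a generic line. Restricting the parameters to a short segment of such a line, we obtain the following theorem.

**Theorem 2.** *The polyhedron $\mathcal Q$ is embedded and has 16 vertices. It admits a flex during which the length of every diagonal and every dihedral angle are strictly monotone.*

## § 5. A solution of Problem A

The polyhedron $\mathcal P(1)$ is one-parametric and has three constant dihedral angles. We make them change, one at a time, by inserting very small crinkles [6].

**Exposed edges.**

Let $pm$ be an edge with adjacent faces $pmU$ and $pmV$. We say that $pm$ is *exposed at $p$* if $p,U,V$ are not collinear and the following conditions hold.

(E1) The plane $pUV$ strictly separates $m$ from all neighbours of $p$ other than $m,U,V$.

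(E2) The orthogonal projection of $m$ to this plane lies in the interior of the angle $UpV$.

Both conditions depend only on the directions of the edges at $p$.

Let $\omega$ be the angle $UpV$, and let $d_U,d_V$ be the components of $m-p$ along the rays $pU,pV$. Then (E2) is equivalent to

$$d_U>d_V\cos\omega,\qquad d_V>d_U\cos\omega.\tag{5.1}$$

**Lemma 5.** *Let an embedded one-parametric flexible polyhedron have an edge $pm$ which is exposed at $p$. Suppose that the dihedral angles at $pm$ and $pV$ change, and that the one at $pU$ is constant.*

*Then the faces $pmU$, $pmV$ can be replaced by a fan with poles $U,V$ and equator $pq'p'qm$, where $q$ lies on the segment $pm$, so that the following hold:*

- *the new polyhedron is embedded and one-parametric;*
- *the dihedral angles at $pU$, $pV$ and all new edges change;*
- *the remaining dihedral angles behave as before.*

*Proof.* We use $U,V$ as poles; note that $|UV|$ changes. Let $p$ have azimuth $0$, and let $m$ have azimuth in $(0,\pi)$.

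*The construction.* By (E2), a point which leaves $p$ along $pm$ initially moves *inwards*: both base angles of the triangle it forms with $U$ and $V$ strictly decrease. Choose $q$ on $pm$, with azimuth $\beta$, so close to $p$ that the segment $pm$ reaches azimuth $2\beta$ and the motion is inwards up to there.

Choose $0<\gamma<\beta$. Put $q'$ on the circle of $q$ at azimuth $\gamma$, and put $p'$ on the circle of $p$ at azimuth $\beta+\gamma$. During the flex we use the same rule, with $\gamma$ determined by (2.1) so that $|pq'|$ is constant.

The sectors over $pq'$, $q'p'$, $p'q$ have angles $\gamma,\beta,-\gamma$. The second is congruent to the sector over $pq$, and the third is congruent to the first. So all new edge lengths are constant.

*The fan is embedded.* Its equator edges overlap only in the azimuths $[\beta,\beta+\gamma]$. The reflection in the plane through $UV$ at azimuth $(\beta+\gamma)/2$ takes $pq$ to $p'q'$.

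Hence the point of $q'p'$ at azimuth $\beta$ lies on the same circle as the point of $pq$ at azimuth $\gamma$. As $\gamma<\beta$, it precedes $q$ in the order $\prec$. Likewise $p'$, which lies on the circle of $p$, precedes the point of $qm$ at azimuth $\beta+\gamma$. Thus $q'p'\prec p'q\prec qm$ except at common vertices, and Lemma 2 applies.

*The fan misses the other faces.* The triangles over $qm$ are parts of the old faces. The remaining new triangles lie on the same side of the plane $pUV$ as $m$, and meet this plane only in $pU\cup pV$. By (E1), they have no extra intersections with the other faces at $p$.

A face not containing $p$ meets $pU\cup pV$ at most in $U$ and $V$. As $q\to p$, the new triangles shrink to the segments $pU$ and $pV$, and their angles at $U$ and $V$ tend to zero. So, for $q$ close to $p$, they have no extra intersections with such a face either.

*The dihedral angles.* The lines $pq$ and $p'q'$ are different, since $p'$ lies on the circle of $p$ and the motion along $pm$ is inwards. They cross at azimuth $(\beta+\gamma)/2$, which is not the azimuth of any vertex of the fan. Hence each of the triples $pq'p'$, $q'p'q$, $p'qm$ and $q'pq$ is non-collinear.

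By Lemma 1, the angles at all new edges change. Applying Lemma 1 to the suspension with equator $pq'p'q$, we see that the angle between the triangles $Upq'$ and $Upq$ changes. Since the old dihedral angle at $pU$ was constant, the new one changes.

Now fix $q$ and let $|pq'|\to|pq|$. Then $\gamma\to\beta$ uniformly on a compact interval of the flex, so the new dihedral angle at $pV$ tends uniformly to the old one. Therefore it changes if $\gamma$ is chosen close to $\beta$. No other dihedral angle is affected.

*One parameter.* Consider a nearby polyhedron with the new edge lengths. The angles of its four sectors are the same functions of $|UV|$ as above. So they add up to the angle of the old sector over $pm$, and $|pm|$ has its old value. The old vertices therefore form a position of the old polyhedron, and they determine the three new vertices. ∎

**Three exposed edges of $\mathcal P(1)$.**

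We use the coordinates (3.9), in which $p_j=(\varepsilon X_j,0,0)+O(\varepsilon^2)$. By (3.4), the heights of $N$ and $S$ tend to $\sqrt3$ and $-\sqrt3/3$. So, to leading order, the height of $p_j$ is a positive multiple of $B_j-A_j/3$. By Tab. 2, both $p_2$ and $p_4$ lie above the base plane, at heights of order $\varepsilon^2$.

(a) *The edge $p_1N$ is exposed at $p_1$, with $U=w$ and $V=p_2$.*

The plane $p_1wp_2$ is almost horizontal, so $N$ is above it and $S$ is below it. The vertex $p_5$ is below it too, because $p_2$ is above the base plane and on the same side of the line $p_1w$ as $p_5$. This proves (E1).

From (3.9) and (3.1) we find $d_U=7\varepsilon$ and $d_V=57\varepsilon/2$. Since $\omega\to\pi/2$, the inequalities (5.1) hold.

(b) *The edge $p_5N$ is exposed at $p_5$, with $U=w$ and $V=p_4$.*

As in (a), $N$ is above the plane $p_5wp_4$, while $S$ and $p_1$ are below it. Here $d_U=2\sqrt2\,\varepsilon$, $d_V=3\varepsilon$ and $\omega\to\pi/4$. The inequalities (5.1) hold because $2\sqrt2>3/\sqrt2$ and $3>2$.

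(c) *The edge $Np_1$ is exposed at $N$, with $U=w$ and $V=p_2$.*

Project from $N$ to the base plane and divide by $\varepsilon$. In the limit $w$ goes to $(-5,6)$, and $p_1,\dots,p_5$ go to the points $-5,-4,-2,-3,1$ of the first axis. The line $wp_2$ separates $p_1$ from $p_3,p_4,p_5$, which gives (E1).

The plane $Nwp_2$ is almost vertical, and the foot of the perpendicular from $(-5,0)$ to the line $wp_2$ lies strictly between $(-5,6)$ and $(-4,0)$. This gives (E2).

**Inserting the crinkles.**

We apply Lemma 5 to (a), (b) and (c) in turn. The first insertion does not alter the faces at $p_5$. The first two insertions shorten two edges at $N$, but preserve the directions of all edges at $N$ and the dihedral angles along them. So the hypotheses of the lemma hold each time.

The three insertions make the angles at $wp_1$, $wp_5$ and $wN$ change, and they add nine vertices. We arrive at the following theorem.

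**Theorem 3.** *There is an embedded one-parametric flexible polyhedron, homeomorphic to the sphere and having 17 vertices, all of whose dihedral angles change during the flex.*

**Discussion.**

Theorems 2 and 3 solve Problems B and A by different polyhedra. The polyhedron $\mathcal Q$ has three independent parameters, while the polyhedron of Theorem 3 has constant diagonals, left by the crinkles. We do not know whether a single embedded polyhedron can be one-parametric and have neither a constant diagonal nor a constant dihedral angle.
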